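# Absence of crystallization for hard particles on quenched random planar maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study hard particles on a uniformly random bicubic map or quadrangulation, the map being drawn first and then held fixed. We prove that this gas never crystallizes. At every activity, the mean influence of a boundary condition at distance $R$ is $O(\sqrt{\log R/R})$ on bicubic maps and $O(\log R/R)$ on quadrangulations, uniformly in the size of the map. The infinite-volume Gibbs measure is therefore unique, although no disorder has been added to the lattice. The proof extracts a random field from local rearrangements of the map, and compares it with the boundaries of patches obtained by cutting the tree that encodes the map. It extends to soft repulsion. On bicubic maps the only exception is the zero-field Ising antiferromagnet, which we show does order at low temperature.

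## 1. Introduction

The hard-particle gas is the simplest lattice model of freezing. Particles sit on the vertices of a graph, no two of them are adjacent, and each has a weight $z$. On the square lattice, Dobrushin [1] showed that at large $z$ the particles choose one of the two sublattices, so that there are two crystalline Gibbs measures. Such order also holds on regular bipartite graphs with enough expansion [2].

When the lattice is a random planar map, two different problems arise. In the *annealed* problem, maps and particles are summed over together. It was solved by Bouttier, Di Francesco and Guitter [3], who found that the gas on bicubic maps crystallizes at $z=32$. In the *quenched* problem, a uniform map is drawn first and the gas lives on that fixed graph. Quenched maps have been studied numerically for Potts ferromagnets [4] and zero-field Ising antiferromagnets [5]. We know of no earlier result that decides whether hard particles crystallize on them.

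The relevant mechanism is that of Imry and Ma [6], made rigorous by Aizenman and Wehr [7]: in two dimensions, a random field coupled to the order parameter destroys order. For the Gaussian random-field Ising model on $\mathbb Z^2$, the influence of the boundary decays at least as a power [8], and in fact exponentially [9,10]. Fishman and Aharony [11] observed that dilution produces such a field in an antiferromagnet placed in a uniform field.

The closest earlier work is that of Ayuso Ventura, Chiarini, Helmuth and Powell [12]. They prove uniqueness, without a rate, for hard particles on $\mathbb Z^2$ with independent random activities, site dilution included. Their proof uses lattice symmetries, and they ask for a more robust understanding of quantitative decay and of more general disorder.

Random bicubic maps are a demanding case of this question. All activities are equal, all degrees are equal, and there are no lattice symmetries. Moreover, in any region the numbers of black and white vertices differ by at most one third of the number of boundary edges. The sublattice imbalance that drives [12] is therefore absent.

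Our aim is to settle the quenched problem for bicubic maps and for quadrangulations. We use two facts. First, a random map contains many small pieces which can be turned around independently, and whose orientations act exactly as a random staggered field. Second, the map can be cut into patches whose boundary is much smaller than the square root of their volume. This second fact is familiar from the short separating cycles of quadrangulations [13,14], and we prove the form that we need.

Sect. 2 defines the model and recalls its monotonicity. Sect. 3 states the main theorem and reduces it to two propositions. The first, an Imry–Ma inequality, is proved in Sect. 4. The second, on cutting maps into patches, is proved in Sect. 5. Sect. 6 treats the exceptional zero-field case and describes the limits of the method, and Sect. 7 concludes.

## 2. The problem of hard particles on a quenched map

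### 2.1. The lattice gas

Let $G$ be a finite bipartite graph with black and white vertices. Multiple edges are allowed. A *gas* on $G$ is given by activities $z_v>0$ and edge factors $\gamma_e\in[0,1]$. A configuration $\sigma\in\{0,1\}^{V(G)}$ has weight
$$\prod_v z_v^{\sigma_v}\prod_{e=uv}\gamma_e^{\sigma_u\sigma_v},\qquad 0^0=1 .$$
Our model has $z_v=z$ and $\gamma_e=\gamma\in[0,1)$. Hard particles correspond to $\gamma=0$. For $\gamma>0$ on a cubic graph, the model is the Ising antiferromagnet in the uniform field $\frac14\log(z^2\gamma^3)$.

For a vertex set $\Lambda$, let $\mu_\Lambda^\tau$ be the law of the gas when $\sigma$ is frozen to $\tau$ outside $\Lambda$. Its partition function $Z_\Lambda^\tau$ includes the weights of the vertices in $\Lambda$ and of the edges meeting $\Lambda$. The boundary condition $+$ has all black vertices occupied and all white ones empty, and $-$ is the opposite one. The *boundary influence* at $v$ is
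$$\delta_v(\Lambda)=\big|\mu^+_\Lambda(\sigma_v)-\mu^-_\Lambda(\sigma_v)\big| .$$
It does not depend on which colour is called black.

### 2.2. Monotonicity

Write $\sigma\preceq\sigma'$ if $\sigma_v\le\sigma'_v$ at black vertices and $\sigma_v\ge\sigma'_v$ at white ones. For this order the gas is ferromagnetic. Holley's inequality and the Markov property give the following standard facts [15].

**(M1)** If $\tau\preceq\tau'$, then $\mu^\tau_\Lambda$ and $\mu^{\tau'}_\Lambda$ can be coupled so that $\sigma\preceq\sigma'$.

**(M2)** The quantity $\delta_v(\Lambda)$ does not increase with $\Lambda$. It bounds the difference of the occupation probabilities of $v$ under any two boundary conditions.

We also need stability under local changes. Let $\nu^\pm$ be the laws of a pair $(\sigma_p,\sigma_q)$ under $\mu^\pm_\Lambda$. By (M1), their total variation distance $d$ satisfies $d\le\delta_p+\delta_q\le2d$. Suppose that in a second gas these laws are $\varphi\,\nu^\pm/\nu^\pm(\varphi)$, where $0\le\varphi\le K$ and $\nu^\pm(\varphi)\ge1/K$. Comparing numerators and denominators shows that their distance is at most $2K^2d$. Hence:

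**(M3)** The influences in the second gas satisfy $\delta'_p+\delta'_q\le4K^2(\delta_p+\delta_q)$.

### 2.3. The random maps

We let $M_n$ be uniform in one of two families of rooted planar maps. The first consists of *bicubic maps*, which are bipartite with $2n$ vertices of degree three. The second consists of *quadrangulations*, which have $n$ faces of degree four. Their numbers are [16]
$$\mathcal B_n=\frac{3\cdot2^{n-1}(2n)!}{n!\,(n+2)!},\qquad \mathcal Q_n=\frac{2\cdot3^n(2n)!}{n!\,(n+2)!}. \tag{2.1}$$
In particular $\mathcal B_{n+1}\le8\mathcal B_n$ and $\mathcal Q_{n+1}\le12\mathcal Q_n$.

The root is a half-edge, uniformly distributed given the unrooted map. Its origin $\rho$ is coloured black. We write $B_R(v)$ for the ball of radius $R$ around $v$ in the graph distance, and $\mathbb E$ for the average over the map. Positive constants $c,C$ depend only on $z$ and $\gamma$, and may change from line to line.

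## 3. Decay of the boundary influence: main results

### 3.1. Main theorem

**Main theorem.** *Let $z>0$ and $0\le\gamma<1$. The following bounds hold for all $n\ge1$ and $R\ge2$.*

*(i) For bicubic maps, provided that $z^2\gamma^3\neq1$,*
$$\mathbb E\,\delta_\rho(B_R(\rho))\le C\sqrt{\frac{\log R}{R}} .$$

*(ii) For quadrangulations,*
$$\mathbb E\,\delta_\rho(B_R(\rho))\le C\,\frac{\log R}{R}.$$

*In particular, both bounds hold for hard particles at every activity.*

We show in Sect. 6.1 that the restriction in (i) cannot be removed.

### 3.2. Absence of crystallization

Under the hypotheses of the theorem, crystallization fails in both of its usual senses.

**(a) The Gibbs measure is almost surely unique** on the uniform infinite planar quadrangulation, which is the local limit of $M_n$ [13]. The same holds on every subsequential local limit of uniform bicubic maps. Such limits exist because the degrees are bounded.

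Indeed, $\delta_\rho(B_R(\rho))$ is a bounded function of the ball of radius $R+1$, so the bounds pass to the limit. The root of $M_n$ is stationary for simple random walk, so they also hold at the position of the walk after any fixed number of steps. Hence, almost surely, $\delta_v(B_R(v))\to0$ at every vertex $v$. By (M1), the limits of $\mu^+_\Lambda$ and $\mu^-_\Lambda$ coincide, and every Gibbs measure lies between them.

**(b) The spontaneous order parameter vanishes.** Give activity $ze^{h}$ to the black vertices and $ze^{-h}$ to the white ones, and let $\mu_h$ be the resulting law on $M_n$. Let $N_\bullet$ and $N_\circ$ count the particles on each colour. Then
$$\lim_{h\to0}\ \limsup_{n\to\infty}\ \frac1n\,\big|\mathbb E\,\mu_h(N_\bullet-N_\circ)\big|=0 .$$

Indeed, the expectation vanishes at $h=0$ by colour symmetry. Conditioning on the configuration outside $B_R(v)$ and using (M2) gives
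$$|\mu_h(\sigma_v)-\mu_0(\sigma_v)|\le\delta_v(B_R(v))+\min\{1,\,|h|\,|B_R(v)|\},$$
where $\delta_v$ is computed at $h=0$. A sum over vertices is at most the corresponding sum over half-edges, and $|B_R(\rho)|$ is tight in $n$. It remains to let $h\to0$ and then $R\to\infty$.

### 3.3. Covers

For a vertex set $P$ in a connected graph $G$, let $\partial P$ be the set of vertices of $P$ having a neighbour outside $P$. An *$R$-cover* of $G$ consists of:

1. vertex sets $P_1,\dots,P_k$, called *patches*, each of diameter at most $R$ for the distance of $G$;
2. an assignment of some of the edges, each to one patch containing both its endpoints.

Let $e_j$ be the number of edges assigned to $P_j$, and $e_0$ the number of unassigned edges. The *cost* of the cover is
$$e_0+\sum_{j=1}^k\sqrt{e_j}\;|\partial P_j| .$$
We denote the minimal cost by $\Phi_R(G)$.

**Proposition (A).** *Put $n'=n+4$ for bicubic maps with $n\ge4$, and $n'=n+1$ for quadrangulations. Under the hypotheses of the main theorem,*
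$$\mathbb E\,\delta_\rho(B_{R+5}(\rho))\le\frac Cn\,\mathbb E\,\Phi_R(M_{n'}),$$
*where the left-hand side refers to $M_n$.*

**Proposition (B).** *For all $n$, and all $R$ above an absolute constant, $\mathbb E\,\Phi_R(M_n)$ is at most $Cn\sqrt{\log R/R}$ for bicubic maps, and at most $Cn\log R/R$ for quadrangulations.*

These two propositions imply the main theorem. Bounded values of $R$ are absorbed in the constant, since $\delta\le1$. For a bicubic map with $n\le3$, the influence vanishes as soon as $R\ge6$.

## 4. Switches and the Imry–Ma inequality

Until Sect. 4.5 we forget the root and label the half-edges. A uniform labelled map has the same unlabelled law as a uniform rooted map.

A *switch* will be a small set of vertices, its *interior*, attached to the rest of the map only through two adjacent vertices $p,q$, its *terminals*. Summing over the occupation of the interior produces a factor $W(\sigma_p,\sigma_q)$. *Flipping* the switch will replace $W$ by its transpose.

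### 4.1. Switches in quadrangulations

Let $n\ge2$, and let $\ell$ be a vertex of degree one, with neighbour $p$. The face containing $\ell$ has contour $\ell,p,q,p$. Its two sides joining $p$ to $q$ are distinct edges, since otherwise the map would have a single face.

We take $\{\ell\}$ as the interior of a switch with terminals $p,q$. Flipping moves the pendant edge to the corner of $q$ in the same face. The result is a quadrangulation with the same vertices of degree one. Before the flip,
$$W(s,t)=1+z\gamma^{s}, \tag{4.1}$$
which is not symmetric because $\gamma<1$.

We choose one of the two edges $pq$ of the face, say the one carrying the smallest label, as the *anchor* of the switch. An edge is the anchor of at most two switches.

### 4.2. Switches in bicubic maps

Let $\Gamma$ be the following graph on eight vertices:

1. a hexagon $p,a_1,b_1,a_2,b_2,q$, in this cyclic order;
2. a second edge $a_1b_1$;
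3. a path $a_2,a_3,b_3,b_2$, whose middle edge $a_3b_3$ is doubled.

This graph is planar, bipartite and bridgeless. The vertices $p,q$ have degree two, and the other six have degree three.

Every induced copy of $\Gamma$ in the map defines a switch. Its terminals are $p,q$, its anchor is the edge $pq$, and its interior consists of the other six vertices.

For $n\ge8$, distinct copies $H,H'$ are vertex-disjoint. Suppose that they meet. Then $H'$ has vertices both inside and outside $H$. Being connected and bridgeless, it contains both of the edges that leave $H$. Likewise $H$ contains both edges that leave $H'$. So no edge leaves $H\cup H'$, and the map has fewer than $16$ vertices.

Flipping replaces the edges $pa_1,qb_2$ by $pb_2,qa_1$. This turns the interior by a half-turn and exchanges its colours. The map stays planar and bicubic, and the same eight vertices still induce $\Gamma$. By disjointness, no other switch is created or destroyed.

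To compute $W$, introduce
$$A=\begin{pmatrix}1&1\\1&\gamma\end{pmatrix},\qquad D=\begin{pmatrix}1&0\\0&z\end{pmatrix},\qquad K_1=\begin{pmatrix}1&1\\1&\gamma^2\end{pmatrix},$$
with rows and columns indexed by $0,1$. The matrix $K_1$ is the weight of a double edge. The weight $K_2$ between $a_2$ and $b_2$ is the entrywise product of $A$ and $ADK_1DA$. Explicitly,
$$K_2=\begin{pmatrix}k_0&k_1\\k_1&k_2\end{pmatrix},\qquad
\begin{aligned}k_0&=1+2z+\gamma^2z^2,\\ k_1&=1+z+\gamma z+\gamma^3z^2,\\ k_2&=\gamma(1+2\gamma z+\gamma^4z^2).\end{aligned}$$
Then $W=AD\,X\,DA$, where $X=K_1DADK_2$. Direct multiplication gives
$$X_{01}-X_{10}=k_1(1-\gamma^3z^2)+k_2\,z(1+\gamma z)-k_0(1+\gamma^2z)=z(1-\gamma)^2(\gamma^3z^2-1).$$
Passing from $X$ to $W$ multiplies the antisymmetric part by $\det(AD)=z(\gamma-1)$. Therefore
$$W(0,1)-W(1,0)=z^2(1-\gamma)^3(1-z^2\gamma^3). \tag{4.2}$$
This is nonzero exactly under the hypothesis of the main theorem.

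The matrices $A$, $K_1$ and $ADK_1DA$ have negative determinant. Hence so does $K_2$, and so does $W$.

### 4.3. The random field

In both families, $W$ has positive entries and is non-increasing in each argument. We may therefore write
$$W(s,t)=W(0,0)\,\alpha^s\beta^t\kappa^{st},\qquad 0<\alpha,\beta,\kappa\le1,\qquad\alpha\ne\beta .$$
Here $\kappa\le1$ because $\det W\le0$, and $\alpha\neq\beta$ by (4.1) or (4.2). A flip exchanges $\alpha$ and $\beta$.

The *core* of the map is the graph obtained by deleting the interiors of all switches. Since the terminals of a switch are adjacent, the core has the same distances between its vertices as the map. Restricting a cover to the core does not increase its cost, so
$$\Phi_R(\text{core})\le\Phi_R(\text{map}). \tag{4.3}$$

The marginal of our model on the core is a gas. Each switch multiplies the activities of its terminals by $\alpha$ and $\beta$, and the factor of its anchor by $\kappa$. In particular, all activities in this gas are at most $z$.

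Flips are commuting involutions on labelled maps, and they preserve the core and the list of switches. We condition on the orbit of the map under all flips, and fix a colouring of its core. Let $p_i$ and $q_i$ be the black and white terminals of switch $i$. Set $x_i=+1$ if $p_i$ receives the larger of the factors $\alpha,\beta$, and $x_i=-1$ otherwise.

The map is uniform in its orbit, so **the $x_i$ are independent fair signs**. Changing $x_i$ from $-1$ to $+1$ multiplies the weight of a configuration by
$$\theta^{\,\sigma_{p_i}-\sigma_{q_i}},\qquad\theta=\max(\alpha/\beta,\beta/\alpha)>1 . \tag{4.4}$$

### 4.4. The Imry–Ma inequality

We now compare the bulk effect of these signs with the effect of the boundary, as in [6,7].

Still conditioning on the orbit, choose an $R$-cover of the core with minimal cost. It does not depend on the signs. Fix one of its patches $P$, with $e$ assigned edges. Let $J$ be the set of switches anchored at these edges, so that $|J|\le2e$. For the gas on the core, put
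$$F(x)=\log Z_P^+-\log Z_P^- .$$

Let $Z^0$ be the contribution of the configurations in which $\partial P$ is empty. It is the same for both boundary conditions. Emptying an occupied vertex removes an activity at most $z$ and some edge factors at most $1$. Thus $Z^0\le Z^\pm_P\le(1+z)^{|\partial P|}Z^0$, and
$$|F(x)|\le|\partial P|\log(1+z). \tag{4.5}$$
No bound on the degrees is needed here.

For $i\in J$, let $\nabla_iF$ be the value of $F$ at $x_i=+1$ minus its value at $x_i=-1$. Interpolate between these values by replacing $\theta$ with $\theta^t$ in (4.4). By (M1),
$$\nabla_iF=\log\theta\int_0^1\big(\delta^{(t)}_{p_i}(P)+\delta^{(t)}_{q_i}(P)\big)\,dt ,$$
where $\delta^{(t)}$ is the influence in the interpolated gas. That gas differs from the actual one by a function of $(\sigma_{p_i},\sigma_{q_i})$ with values in $[\theta^{-1},\theta]$. So (M3) gives
$$\nabla_iF\ge c\,\big(\delta_{p_i}(P)+\delta_{q_i}(P)\big). \tag{4.6}$$

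On the other hand, averaging over the signs and using (4.5),
$$\sum_{i\in J}\mathbb E_x\nabla_iF=2\,\mathbb E_x\Big[F\sum_{i\in J}x_i\Big]\le2\sqrt{|J|}\;|\partial P|\log(1+z). \tag{4.7}$$

We return to the map itself. Let $\Lambda_i$ be the set of its vertices within distance $R+4$ of $\{p_i,q_i\}$, and put
$$\varepsilon_i=\delta_{p_i}(\Lambda_i)+\delta_{q_i}(\Lambda_i).$$
Let $\widehat P$ consist of $P$ and the interiors of all switches having a terminal in $P$. On $P$, the measures $\mu^\pm_{\widehat P}$ of the map agree with the measures $\mu^\pm_P$ of the core. An interior lies within distance $4$ of each of its terminals, so $\widehat P\subset\Lambda_i$ for $i\in J$. By (M2), (4.6) and (4.7),
$$\sum_{i\in J}\mathbb E_x\,\varepsilon_i\le C\sqrt e\;|\partial P| .$$

For switches with an unassigned anchor we use $\varepsilon_i\le2$. Summing over the patches, using (4.3) and averaging over the orbit, we obtain
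$$\mathbb E\sum_i\varepsilon_i\le C\,\mathbb E\,\Phi_R(M_n). \tag{4.8}$$

### 4.5. From the switches to the root

It remains to show that an ordinary vertex feels the boundary no more than a switch does. Let $M$ be a rooted map of size $n$, whose root edge goes from $u=\rho$ to $v$. We build a map $M'$ of size $n'$ with a distinguished switch $i$.

*Quadrangulations.* Double the root edge, and attach a pendant edge to $u$ inside the new face. Root $M'$ at the new vertex. The terminals are $u$ and $v$.

With the domain $\Lambda_i$ in $M'$ and its trace in $M$, the laws of $(\sigma_u,\sigma_v)$ differ by a factor bounded above and below. When $\gamma=0$, the second edge $uv$ has no effect. The trace of $\Lambda_i$ lies in $B_{R+5}(u)$. So (M2) and (M3) give
$$\delta^M_u(B_{R+5}(u))\le C\,\varepsilon_i(M'). \tag{4.9}$$

*Bicubic maps.* Replace the root edge by a copy of $\Gamma$, in a fixed planar embedding, joined to the rest by edges $up$ and $qv$. Root $M'$ at the half-edge going from $p$ to $u$.

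In $M'$, let $g(s,t)$ be the probability that $p$ is occupied given $(\sigma_u,\sigma_v)=(s,t)$. It is monotone by (M1). Since $\gamma<1$, it satisfies $g(0,t)-g(1,t)\ge c$. The monotone coupling of $\mu^\pm_{\Lambda_i}$ then gives $\delta_p\ge c\,\delta_u$. Likewise $\delta_q\ge c\,\delta_v$.

Summing over the eight new vertices produces a strictly positive factor $W_\Gamma(\sigma_u,\sigma_v)$. The law of $(\sigma_u,\sigma_v)$ in $M$, with domain $\Lambda_i\setminus\Gamma$, is thus obtained from that in $M'$ with the factor
$$\varphi(s,t)=\gamma^{st}/W_\Gamma(s,t).$$
This factor is bounded above. It is bounded below on the event $\{\sigma_u=0\}$, whose probability is at least $1/(1+z)$. So (M3) applies, and (4.9) follows again.

In both families, the construction $M\mapsto M'$ is injective. The root of $M'$ is one of at most two half-edges determined by the distinguished switch. By (2.1), the number of maps of size $n'$ is at most $8^4$ times the number of maps of size $n$. Since the root of $M_{n'}$ is a uniform half-edge, (4.9) gives
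$$\mathbb E\,\delta_\rho(B_{R+5}(\rho))\le\frac Cn\,\mathbb E\sum_{i\text{ switch of }M_{n'}}\varepsilon_i .$$
Together with (4.8), this proves Proposition (A).

## 5. Cutting the maps along their trees: proof of the main theorem

We now prove Proposition (B). Both families of maps are obtained from a tree by adding non-crossing edges. We first cut the tree, and then count the added edges that join different pieces.

### 5.1. Cutting a binary tree

Let $T$ be a uniform binary tree with $n$ nodes. Each node has a first and a second slot for a child, and either slot may be empty. The number of such trees is the Catalan number $\mathrm{Cat}_n$. We use the bound $\mathbb E[\mathrm{height}(T)^2]\le Cn$, which follows from the sub-Gaussian tail estimate of [17].

Fix an integer $r\ge2$. The expected number of nodes whose descending subtree has $k$ nodes is
$$\frac{\mathrm{Cat}_k\,(n-k+1)\,\mathrm{Cat}_{n-k}}{\mathrm{Cat}_n}\le\frac{C\,n^{3/2}}{k^{3/2}(n-k+1)^{1/2}} .$$
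Such a subtree is uniform given its size. Its height is therefore at least $r$ with probability at most $C\min(1,k/r^2)$. The terms with $k\le n/2$ then contribute at most $Cn/r$. Those with $k>n/2$ contribute at most $C\sqrt n\min(1,n/r^2)\le Cn/r$. Hence, on average, at most $Cn/r$ nodes have a subtree of height at least $r$.

We remove edges of $T$ in three steps.

1. Among the nodes just counted, choose the least populated class of depths modulo $r$. Remove the edge above each node of that class. This removes at most $Cn/r^2$ edges on average. Every component now lies within distance $2r$ of its top node.

2. Moving upwards, remove the edge above a node as soon as the part still attached below it, itself included, has at least $r^2$ nodes. This removes at most $n/r^2$ edges. Every component now has at most $2r^2$ nodes.

3. Suppose that $N_0$ edges have been removed so far, and consider the smallest subtree of $T$ containing them. It has at most $N_0$ vertices of degree three. Remove all edges at these vertices. A component is now either such a vertex, or meets the subtree in a path, and is then incident to at most two removed edges.

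We have proved:

**Proposition (C).** *One can remove $N$ edges of $T$, with $\mathbb EN\le Cn/r^2$, so that every remaining piece has at most $2r^2$ nodes, lies within distance $2r$ of its top node, and is incident to at most three removed edges.*

If $N\ge1$, there are at most $2N$ pieces.

### 5.2. Bicubic maps

We use the blossom-tree bijection of Schaeffer and Bousquet-Mélou [18], in the form given in [19, Sects. 3.1 and 4.3].

A *blossom tree* is a bicoloured plane tree with $n$ white and $n-1$ black trivalent vertices. Each black vertex carries one dangling half-edge, called a *bud*. The white vertices carry $n+2$ dangling half-edges in total, called *leaves*. Going around the tree, one joins each bud immediately followed by a leaf into an edge, and repeats. Three leaves remain, and are joined to a new black vertex. This is a bijection from blossom trees with a marked remaining leaf to rooted bicubic maps with $2n$ vertices.

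Every tree has three remaining leaves out of $n+2$. The unrooted law of $M_n$ is therefore obtained by closing a uniform blossom tree planted at an arbitrary leaf. In such a tree, the white vertices form a uniform binary tree, whose empty slots are leaves. Each edge of the binary tree carries a black vertex, with its bud on an independent uniform side.

We generate the binary tree as follows. Draw a uniform tree $T$ and cut it by Proposition (C). Then exchange the two slots of each node independently with probability $1/2$. The tree is still uniform, and the pieces are carried along.

Let the patch $P_j$ consist of the white vertices of the $j$-th piece and the black vertices just above them. It has at most $4r^2$ vertices and diameter at most $8r+2$. We assign to it all edges with both endpoints in $P_j$.

Give charge $+1$ to leaves and $-1$ to buds. By induction, each of the two branches below a white vertex has total charge $1$. Let $H$ be the charge accumulated along the contour of the tree, and let $H(w)$ be its value at the first visit of the white vertex $w$. If $w'$ is a white child of $w$, then
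$$H(w')-H(w)=\mathbf 1\{w'\text{ is in the second slot}\}-\mathbf 1\{\text{the bud above }w'\text{ is met before }w'\}.$$
Given $T$, these increments are independent, centred and bounded along any downward path.

Let $\Omega_j$ be the oscillation of $H$ over the corners of $P_j$. At each such corner, $H$ is within $3$ of $H(w)$ for some white vertex $w\in P_j$. Hoeffding's inequality for paths of length at most $2r$, with a union bound over at most $2r^2$ nodes, gives
$$\mathbb E[\Omega_j\mid T]\le C\sqrt{r\log r}. \tag{5.1}$$

Apart from the planting leaf, the buds and leaves of $P_j$ lie in at most four contour intervals that stay in $P_j$. Perform all possible matchings inside one such interval. What remains is a run of leaves followed by a run of buds, each of length at most $\Omega_j$. Adding the three tree edges and the planting leaf, we see that at most $8\Omega_j+4$ edges of the map leave $P_j$.

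This number bounds $|\partial P_j|$. Its sum over $j$ bounds the number of unassigned edges. Since $e_j\le6r^2$, the cost of the cover is at most
$$Cr\sum_j(\Omega_j+1).$$
If $N=0$, the whole map has diameter at most $8r+2$, and we use instead a single patch, of cost zero. By (5.1) and Proposition (C),
$$\mathbb E\,\Phi_{8r+2}(M_n)\le Cr\sqrt{r\log r}\;\mathbb EN\le Cn\sqrt{\frac{\log r}{r}} .$$
Taking $r=\lfloor(R-2)/8\rfloor$ proves Proposition (B) for bicubic maps.

### 5.3. Quadrangulations

We use the Cori–Vauquelin–Schaeffer bijection [20,21]. Take a uniform plane tree with $n$ edges. Label its vertices so that the increments along edges are independent and uniform in $\{-1,0,1\}$. Draw an *arc* from each corner to the next corner, in cyclic contour order, whose label is smaller by one. Corners of minimal label are joined to a new vertex $v_*$.

The arcs form a quadrangulation with the unrooted law of $M_n$. Moreover, if the labels on a contour interval have oscillation $\omega$, any two vertices visited in that interval are within distance $2\omega+2$ in the quadrangulation [21].

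The edges of the plane tree are the nodes of a uniform binary tree. The first child of an edge is the first edge below it, and its second child is its next sibling. A descending binary subtree consists of the edges visited in a contour interval that starts and ends at one vertex. It shares only that vertex with the other edges.

We cut this binary tree by Proposition (C). Each piece is then a connected set of at most $2r^2$ edges of the plane tree, with the following properties:

1. it is traversed in at most four contour intervals, each of which ends at the vertex where the next begins;
2. it shares at most three vertices with the other pieces;
3. its vertices are within tree distance $2r+1$ of its top vertex.

Put $t=5\sqrt{r\log r}$. Call a piece *good* if all its labels are within $t$ of the label of its top vertex. Given the tree, Hoeffding's inequality shows that a piece is not good with probability at most
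$$2(2r^2+1)\,e^{-t^2/(6r)}\le5r^{-2}.$$

Associate each corner, and the arc issued from it, with the piece containing the tree edge that the contour traverses next. Leave unassigned the arcs of pieces that are not good. Their expected number is at most $10n/r^2$.

For a good piece, let $P_j$ be the set of endpoints of its arcs, and assign these arcs to $P_j$. Then $e_j\le4r^2$. By property 1 and the distance bound above, $P_j$ has diameter at most $4(4t+2)+2$.

A vertex of $\partial P_j$ is incident both to an arc of the piece and to an arc of another piece. There are four possibilities.

- It is $v_*$.
- It has corners both in the piece and outside it. There are at most three such vertices.
- It has no corner in the piece. It then receives an arc leaving one of the intervals, at the first corner after that interval with the required label. There are at most $4(2t+1)$ such vertices.
- All its corners are in the piece. It then receives an arc entering one of the intervals, at the first corner of that interval with the required label. There are again at most $4(2t+1)$ such vertices.

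Thus $|\partial P_j|\le16t+12$.

Choose the largest $r$ with $16t+12\le R$, so that $r$ is of order $R^2/\log R$. We have built an $R$-cover in which each patch costs at most $2rR$. If $N=0$ and the only piece is good, its patch is the whole map and costs nothing. Therefore
$$\mathbb E\,\Phi_R(M_n)\le4rR\,\mathbb EN+\frac{10n}{r^2}\le Cn\,\frac{\log R}{R}.$$
This completes the proof of Proposition (B), and hence of the main theorem.

## 6. Discussion

### 6.1. The zero-field antiferromagnet

The line $z^2\gamma^3=1$, on which (4.2) vanishes, is a true exception.

**Proposition (D).** *There is $\gamma_0>0$ such that, on bicubic maps with $0<\gamma<\gamma_0$ and $z=\gamma^{-3/2}$,*
$$\liminf_{n\to\infty}\mathbb E\,\delta_\rho(B_R(\rho))\ge\tfrac12\qquad\text{for every }R .$$

We use a Peierls argument. In this subsection, the constants $C$ are absolute.

Put $s_v=2\sigma_v-1$ at black vertices and $s_v=1-2\sigma_v$ at white ones. These spins form a zero-field Ising ferromagnet, in which an edge with unequal spins has weight $\gamma^{1/2}$. Call a minimal edge cut a *bond*. By flipping the spins on one side, we see that all $k$ edges of a given bond have unequal spins with probability at most $\gamma^{k/2}$.

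We next count bonds. Cutting along a bond with $k$ edges leaves two connected pieces, each with $k$ legs in its outer face. In such a piece, the numbers of legs at black and at white vertices differ by a multiple of $3$, as one sees by counting edges. In particular $k\ge2$.

Take a piece with $m$ vertices and a distinguished leg, and close it by the following rule.

1. Attach the legs, in order, to new vertices of the appropriate colours on a surrounding cycle.
2. Between two consecutive new vertices of the same colour, insert a vertex of the other colour with an outward leg.
3. Repeatedly join two consecutive outward legs, in a fixed order. Join them directly if they come from different colours, and otherwise through a new vertex carrying a new leg.

The divisibility by $3$ holds throughout, so the process never ends with a single leg. It produces a bicubic map with at most $3k$ additional vertices, which we root at the distinguished leg.

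The added part is connected and is determined by the sequence of colours of the legs. The piece can therefore be recovered from this sequence and the rooted map. By (2.1), $\mathcal B_n$ is of order $8^nn^{-5/2}$. So there are at most $C^k8^{m/2}m^{-5/2}$ such pieces.

It follows that the expected number of bonds with $k$ edges, having $\rho$ on a side with at most $n$ vertices, is at most
$$\frac{C^k}{\mathcal B_n}\sum_{m\le n}3m\cdot8^{m/2}m^{-5/2}\cdot8^{\,n-m/2}n^{-5/2}\le C^k .$$

Let $\rho'$ be an independent uniform vertex. If $s_\rho\ne s_{\rho'}$, some bond of edges with unequal spins separates the two vertices, and one of them lies on a side with at most $n$ vertices. The averaged probability of this event is at most $2\sum_{k\ge2}C^k\gamma^{k/2}$, which is below $1/4$ for small $\gamma$. The mean of $s_\rho s_{\rho'}$ is then at least $1/2$.

Finally, if $\rho'\notin B_R(\rho)$, then (M1) and spin-flip symmetry bound the thermal mean of $s_\rho s_{\rho'}$ by $\delta_\rho(B_R(\rho))$. The event $\rho'\in B_R(\rho)$ has vanishing probability as $n\to\infty$. This proves Proposition (D).

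### 6.2. Scope of the method

The exponents in the main theorem do not depend on $z$ or $\gamma$. They come from patches whose boundary is of the order of the fourth root of their volume, up to logarithms. On $\mathbb Z^2$ the boundary and the random field are of the same order, and the one-step inequality (4.7) would give no decay.

We do not claim that our exponents are optimal. For bicubic maps we measured the diameter of a patch along the tree, which ignores the shortcuts provided by the other edges. By analogy with [9,10] one expects exponential decay in both families, but we have not proved it.

Monotonicity is essential in (4.6). The argument therefore says nothing about hard particles on non-bipartite maps. It also relies on multiple edges, so simple or 3-connected maps would need different switches.

## 7. Conclusion

Hard particles on a uniform bicubic map or quadrangulation have no crystalline phase at any activity, and the influence of the boundary decays at least as a power of the distance. On bicubic maps the same holds for the Ising antiferromagnet in any nonzero uniform field, whereas in zero field it orders at low temperature.

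The annealed and quenched problems thus have opposite answers on bicubic maps. In the annealed model of [3], the map adapts to the crystal. In the quenched model, its small asymmetric pieces point in independent directions, and their accumulated effect exceeds the cost of a boundary.
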